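# The excitability threshold for delay-induced oscillations in neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact range of the excitability parameter $a$ in which delayed diffusive coupling can sustain activity in a finite network of excitable FitzHugh–Nagumo neurons. For $a\ge2$ the rest state attracts every solution, whatever the topology, gains and delays. For every $1<a<2$, every timescale ratio $\epsilon$, and all sufficiently large coupling strengths and delays, we construct two identical populations that fire in antiphase forever. The firing coexists with the stable rest state, occurs for an open set of initial data, and survives small persistent forcing. The threshold $a=2$ lies beyond the equal-area point $a=\sqrt3$, where the classical construction of excitation pulses ends.

## I. Introduction

Propagation delays can turn resting neurons into an oscillating system. Schöll, Hiller, Hövel and Dahlem [1] showed that the fixed point of two delay-coupled FitzHugh–Nagumo neurons is linearly stable for all $a>1$. For sufficiently large delay and coupling they found coexisting antiphase oscillations of period $2(\tau+\delta)$. These were computed for $\epsilon=0.01$ and $a=1.05$ or $1.3$ [1,2].

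Later work analysed the oscillations asymptotically and experimentally [3], and extended the simulations to unequal delays and large networks [4–6]. Exact solutions are known for theta neurons with pulsatile coupling [7]. To our knowledge, the range of $a$ in which delayed coupling can sustain activity has not been determined.

We consider finitely many neurons,

$$
\epsilon\dot x_i=x_i-\frac{x_i^3}{3}-y_i+\sum_{e\to i}C_e\,[x_{j(e)}(t-\tau_e)-x_i(t)],\qquad \dot y_i=x_i+a. \tag{1}
$$

The link $e$ runs from neuron $j(e)$ to neuron $i$, with gain $C_e>0$ and delay $\tau_e\ge0$. Loops and parallel links are allowed. Thus (1) contains the deterministic systems of [1], with or without Pyragas self-feedback [8]. Initial data are continuous histories with the supremum norm.

We shift the unique fixed point to the origin by setting $u=x+a$ and $v=y+a-a^3/3$. Then $x-x^3/3-y=g(u)-v$, where

$$
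g(u)=-\beta u+au^2-\frac{u^3}{3},\qquad \beta=a^2-1,\qquad g'\le1 .
$$

For $1<a<2$,

$$
g(u)=\tfrac13u(u-\theta)(p-u),\qquad \theta,\,p=\tfrac12\big(3a\mp\sqrt{12-3a^2}\big),
$$

with $0<\theta<3<p\le2\sqrt3$. Here $\theta$ is the firing threshold, and $p$ is the level of a full spike on the right branch of the nullcline.

**Theorem.** *Let $\epsilon>0$.*

*(i) For $a>1$ the fixed point of every network (1) is locally exponentially stable. For $a\ge2$ it attracts every solution.*

*(ii) Let $1<a<2$ and $\eta>0$. There is $C_0(a,\eta)$ such that, for every $C\ge\max(2,C_0\epsilon^2)$ and every sufficiently large $\tau$, some network (1) has the following properties.*

- *It consists of two identical populations, numbered $0$ and $1$, joined by one link in each direction. The gains into each neuron sum to $C$.*
- *Every solution from a certain nonempty open set of initial data has an infinite sequence of firing times with*
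$$t_{\nu+1}-t_\nu=\tau+\delta_\nu,\qquad 0<\delta_\nu<\eta .$$
- *A distinguished neuron of population $\nu\bmod 2$ reaches $u\ge p-\eta$ within time $\eta$ of $t_\nu$. After an initial transient, it satisfies $|u|\le\eta$ at all times farther than $\eta$ from its own firing times.*

*The firing persists under sufficiently small bounded forcing of all equations.*

Thus, for every $\epsilon$, rest and sustained firing can coexist in the excitable regime if and only if $a<2$.

The integral $\int_0^pg=p^3(p-2\theta)/36$ changes sign at $a=\sqrt3$. The classical pulse constructions on a line or a lattice require it to be positive [9,10]. When it is negative, fronts can still advance on infinite trees [11], but in a finite network each neuron must also recover and fire again. Our populations store a pulse in many sparse firing patterns. These patterns are used to lengthen the next pulse, and the inhibitor then shortens it again.

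Part (i) applies standard passivity arguments [12,13] and is proved in Sec. II. Part (ii) is the main contribution and occupies Secs. III and IV. It borrows the ideas of threshold logic and signal restoration [14], and of comparison on lattices [15]. The recursion over subsets in Sec. IV was suggested by near-unanimity interpolation [16].

## II. Stability of the fixed point

### A. Linear stability

We extend the argument of [1]. Let $c_i=\sum_{e\to i}C_e$. A mode $(U,V)e^{\lambda t}$ with $\lambda\neq0$ has $V=U/\lambda$ and

$$
(\epsilon\lambda+\lambda^{-1}+\beta+c_i)U_i=\sum_{e\to i}C_ee^{-\lambda\tau_e}U_{j(e)} .
$$

Suppose $\operatorname{Re}\lambda\ge0$, and choose $i$ with $|U_i|$ maximal. Then $(\beta+c_i)|U_i|\le c_i|U_i|$, so $U=0$. For $\lambda=0$ the equations give $U=V=0$ directly. All eigenvalues therefore have negative real part, which implies local exponential stability [17].

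### B. Global amplitude death

For $a\ge2$,

$$
ug(u)=-u^2\Big[\tfrac13\big(u-\tfrac{3a}2\big)^2+\tfrac{a^2}4-1\Big]\le0 . \tag{2}
$$

We show, by induction over the strongly connected components from upstream to downstream, that $(u_i,v_i)\to0$ and $u_i\in L^2(0,\infty)$.

Fix a component. The Perron–Frobenius theorem gives weights $\pi_i>0$ such that the flow $\pi_iC_e$ on its internal links $e\to i$ is balanced at each neuron. Put

$$
E=\frac12\sum_i\pi_i\Big[\epsilon u_i^2+v_i^2+\sum_{\text{internal }e\to i}C_e\int_{t-\tau_e}^tu_{j(e)}^2\,dt'\Big].
$$

Use $u(w-u)\le(w^2-u^2)/2$ on internal links and $u(w-u)\le w^2/4$ on external links. The internal terms cancel by balance, leaving

$$
\dot E\le\sum_i\pi_i\Big[u_ig(u_i)+\frac14\sum_{\text{external }e\to i}C_eu_{j(e)}(t-\tau_e)^2\Big].
$$

The last sum is integrable by induction. Hence the solution is global and bounded, $\dot u_i$ is bounded, and $u_ig(u_i)$ is integrable. Barbalat's lemma gives $u_ig(u_i)\to0$.

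By (2), either $u_i\to0$, or $a=2$ and $u_i\to3$. The second case would make $v_i$ unbounded. So $u_i\to0$, and eventually $-u_ig(u_i)\ge\beta u_i^2/2$, which gives $u_i\in L^2$.

Integrating the activator equation over $[t,t+1]$ shows that $\int_t^{t+1}v_i\to0$. Since $\dot v_i\to0$, also $v_i\to0$. This proves (i).

## III. Chains of coupled neurons

### A. Scales and local clocks

From now on $1<a<2$. The zeros of $g$ are simple, so we can fix $A\ge\max_{[-4,4]}|g'|>8$ such that, for all small $d>0$,

$$
g\ge2d\ \text{ on }\{-Ad\}\cup[\theta+Ad,\,p-Ad],\qquad g\le-2d\ \text{ on }[Ad,\,\theta-Ad]\cup\{p+Ad\}. \tag{3}
$$

Choose integers $L,k$ and a weight $\alpha\in(0,1)$ with

$$
2L-6\ge\frac{37A^2p}{\theta},\qquad k\ge L,\qquad 1-\frac1k>\frac\theta p,\qquad \alpha<\frac\theta p<\alpha+\frac{1-\alpha}k . \tag{4}
$$

Set $L'=L+k+1$. A constant $D\ge17$, depending only on $a$, is fixed in Sec. IV C. For small $h>0$ put

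$$
\mu=Dh,\qquad \ell=h/4,\qquad \sigma=h^{3/2},\qquad \gamma=h^2 .
$$

Constants in $O(\cdot)$ depend only on $a$. We choose $h$ small in terms of $a$ and $\eta$, and then $C_0$ large. Given $\epsilon$ and $C$, we then take $\tau$ large. The conditions on $C_0$ and $\tau$ are uniform for $h$ in a range $[h_0/2,h_0]$, so we may assume that $M=2\tau/h$ is an integer.

A neuron follows its input with a lag of about $\epsilon/C$. To remove this lag, we read neuron $i$ on a local clock that runs behind real time by an offset $o_i$. Write $C_e=Cc_e$ and

$$
\tau_e=\bar\tau_e-\epsilon/C+o_i-o_{j(e)} . \tag{5}
$$

We call $\bar\tau_e$ the nominal delay. In local time, with forcing included, the equations are

$$
\epsilon\dot u_i=g(u_i)-v_i+C\,[w_i(t+\epsilon/C)-u_i]+I_i+\xi_i,\qquad \dot v_i=u_i+\tilde\xi_i . \tag{6}
$$

The *input* $w_i(t)=\sum_{e\to i}c_eu_{j(e)}(t-\bar\tau_e)$ is a convex combination of delayed signals.

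The network is unforced and at rest in the remote past. The starting *stimulus* is $I_i=p-u_i$ on finitely many intervals of total length $O(h)$, and zero otherwise. The terms $\xi_i,\tilde\xi_i$ are continuous and bounded by a number $\zeta\le h^2$, which is chosen last.

For large $C_0$ we have $\epsilon<\beta C/2$. The polynomial $\epsilon\lambda^2-(C+\beta)\lambda+1$ is then negative at $1/(C+\beta/2)$, and its roots satisfy

$$
\frac1{C+\beta}\le\lambda_1<\frac1{C+\beta/2}<\lambda_2 . \tag{7}
$$

With $\kappa=\lambda_1/2$, define

$$
\|f\|_{q,t}=\Big(\int_0^\infty e^{-\kappa t'}|f(t-t')|^q\,dt'\Big)^{1/q},\qquad q=1,2 .
$$

Let $t^\dagger$ be the first real time at which some neuron has $|v_i|=\mu$ or $\|u_i\|_{2,t}^2=\mu$. Until Sec. IV C, **all hypotheses and conclusions refer only to values taken up to real time $t^\dagger$**. This is legitimate because the true delays will be nonnegative, and every estimate uses only the real past.

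By (3), no neuron can be the first to reach $-A\mu$ or $p+A\mu$. Hence

$$
-A\mu\le u_i\le p+A\mu<4 . \tag{8}
$$

We call a signal *on* if it is at least $p-A\mu$, and *off* if it is at most $A\mu$.

### B. Threshold response

Let $n$ be the smallest even integer with $n\ge16C/\sigma$, so that $n\le17C/\sigma$. A *gate* is a chain of $n$ neurons in which neuron $j$ has input $u_{j-1}(t)$. The gate's input is $u_0$ and its output is $u_n$. A stimulus acts on all of its neurons.

**Lemma 1.** *Let $-4\le z\le z'\le4$. Suppose the hypotheses below hold throughout $[t_*-\gamma,t_*+\gamma]$, for all $j$ and all $y\in[z,z']$.*

*(a) If $z'\le p$, $u_0\ge z$ and $g(y)-v_j\ge\sigma$, then every $u_j(t_*)\ge z$, and $u_n(t_*)\ge z'$. If the gate is stimulated throughout, $g(y)$ may be replaced by $g(y)+p-y$.*

*(b) If the gate is unstimulated, $u_0\le z'$ and $g(y)-v_j\le-\sigma$, then every $u_j(t_*)\le z'$, and $u_n(t_*)\le z$.*

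*Proof.* For (a), set $z_j=\min(z+j\sigma/(2C),z')$ and $e_j=z_j-u_j$. Note that $z_n=z'$. Where $e_j\ge0$, any stimulus is nonnegative, and $g'\le1$ gives $g(u_j)\ge g(z_j)-e_j$. The same inequality holds for $g(y)+p-y$. Therefore

$$
\epsilon\dot e_j+(C-1)e_j-Ce_{j-1}(t+\epsilon/C)\le-\sigma/2+\zeta\le-\sigma/4 . \tag{9}
$$

We compare $e_j$ with

$$
E_j(t)=K_j[\cosh\omega(t-t_*)-1],\qquad K_j=\frac{8(1+8/C)^j}{\cosh\omega\gamma-1}.
$$

Since $(1+8/C)^n\le e^{136/\sigma}$, we can choose $\omega$, depending only on $h$, so that $7K_n<\sigma/4$. Take $C_0\ge8\omega^2$. Then $b=\omega\epsilon/C$ satisfies $Cb^2\le1/8$ and $b\le1/4$. As $C(1\pm b)-1\ge C/4$,

$$
(1+8/C)\,[C(1\pm b)-1]\ge C(1\pm b)+1\ge Ce^{\pm b}.
$$

So the two exponentials in $E_j$ contribute nonnegatively to the left side of (9). The constant term contributes $-(7-8/C)K_{j-1}>-\sigma/4$. Thus $E_j$ is a strict supersolution.

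We have $e_0\le E_0$ everywhere, and $e_j\le8<E_j$ for $j\ge1$ and $|t-t_*|\ge\gamma$. Induction on $j$ excludes a first contact, so $e_j\le E_j$. In particular $e_j(t_*)\le0$.

Part (b) is identical, with $z_j=\max(z'-j\sigma/(2C),z)$ and $e_j=u_j-z_j$. ∎

Together with (3) and $|v_j|\le\mu$, the lemma gives four rules. Each conclusion holds on the interval of its hypothesis, shortened by $\gamma$ at both ends.

- **R1.** If the input is at least $\theta+A\mu$, the output is on.
- **R2.** If the input is at most $\theta-A\mu$ and there is no stimulus, the output is off.
- **R3.** If the input is on, all neurons of the gate are on. If it is off and there is no stimulus, all are off.
- **R4.** The output of a stimulated gate is on.

R4 uses $g(y)+p-y\ge(p-y)/4$ for $y\le p$, which follows from $\theta<3$.

### C. Slow response of the inhibitor

We need a bound on $v_i$ that does not deteriorate with the size of the network. Let $F_i=g(u_i)+\beta u_i+I_i$. By (8),

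$$
|F_i|\le4u_i^2+|I_i|\le72,\qquad |I_i|\le 8. \tag{10}
$$

In particular, both norms of $F_i$ are $O(1)$ up to $t^\dagger$.

Put $\rho=C\lambda_1<1$ and $B=2/\beta$. Draw an integer $m\ge0$ with probability $(1-\rho)\rho^m$. Starting at neuron $i$, follow $m$ links backwards, choosing links with probabilities $c_e$. Call the endpoint $j$.

Let $T$ be the total nominal delay of this walk plus a fluctuation $T'$. Here $T'+m\epsilon/C$ is a sum of $m+1$ independent exponential variables of mean $1/\lambda_2=\epsilon\lambda_1$.

**Lemma 2.** *For small $\zeta$,*

$$
|v_i(t)|\le B\,\mathbb E\|F_j\|_{1,t-T}+h^2,\qquad \|u_i\|_{2,t}\le B\,\mathbb E\|F_j\|_{2,t-T}+h^2 . \tag{11}
$$

*With probability at least $1-2h^2$, both $m\le n/2$ and $|T'|\le\gamma$.*

*Proof.* Regard (6) as the linearized network driven by $F,\xi,\tilde\xi$, and set $F=0$ after $t^\dagger$. By Sec. II A, the response to $\xi,\tilde\xi$ contributes at most $h^2$ to each left side of (11) if $\zeta$ is small.

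The Laplace transform of the response to $F$ satisfies

$$
\hat u_i=\lambda_1\frac{\lambda}{\lambda+\lambda_1}\frac{\lambda_2}{\lambda+\lambda_2}\big(Ce^{\lambda\epsilon/C}\hat w_i+\hat F_i\big),\qquad \hat v_i=\hat u_i/\lambda .
$$

Iteration converges on the imaginary axis because $\rho<1$. It gives

$$
\hat u_i=\frac{\lambda_1}{1-\rho}\,\mathbb E\Big[\Big(\frac\lambda{\lambda+\lambda_1}\Big)^{m+1}e^{-\lambda T}\hat F_j\Big].
$$

By (7), the prefactor is at most $B$. The causal filter $\lambda/(\lambda+\lambda_1)$ has modulus at most one on $\operatorname{Re}\lambda\ge-\kappa/2$. Plancherel's theorem and Minkowski's inequality give the second bound in (11).

For $v_i$ the filter is $\lambda^m/(\lambda+\lambda_1)^{m+1}$. Its kernel is $e^{-\lambda_1t}\mathcal L_m(\lambda_1t)$, where $\mathcal L_m$ is the Laguerre polynomial. The classical inequality $|\mathcal L_m(x)|\le e^{x/2}$ for $x\ge0$ [18] gives the first bound.

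Finally, (7) gives $\rho\le e^{-\beta/(4C)}$, so $\Pr(m>n/2)\le e^{-2\beta/\sigma}\le h^2$. For $m\le n/2$,

$$
\mathbb E[T'^2\mid m]\le\frac{(m+1)\epsilon^2}{C^2}+\epsilon^2\Big(\frac1C+\frac{m\beta}{C^2}\Big)^2=O\Big(\frac{\epsilon^2}{C\sigma^2}\Big).
$$

For large $C_0$ this is at most $h^2\gamma^2$. Chebyshev's inequality completes the proof. ∎

## IV. Delay-coupled populations

### A. Coupling scheme

Each population contains a neuron $G$ whose only input is its own signal, with nominal delay $\tau$. It is never stimulated. By Sec. II A, $|G|\le h^2$ and $\|G\|_{2,t}\le h^2$ for small $\zeta$.

The other neurons form gates, which we name by their outputs. An asterisk denotes the other population. Identify $\mathbb Z_M$ with $\{0,\dots,M-1\}$, let $S$ range over its subsets, and put

$$
S_0=\{0,\dots,k-1\},\qquad N(S)=S+\{-1,0,1,2\},\qquad \alpha'=\frac{\theta+35Ah}p<1 .
$$

| Gate | Input at time $t$ |
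|---|---|
| $P$ | $\alpha'Y^*(t-\tau)+(1-\alpha')G(t)$ |
| $Z_S$, for $\#S=k$ | $\alpha Z_{N(S)}(t-2\tau)+\frac{1-\alpha}k\sum_{r\in S}P(t-rh)$ |
| $Z_S$, for $k<\#S\le4k$ | $\frac1{\#S}\sum_{r\in S}Z_{S\setminus\{r\}}(t)$ |
| $W$ | $\frac1J\sum_{j=0}^{J-1}Z_{S_0}(t-j\ell/J)$ |
| $Y$ | $W(t)$ |

If $\#S=k$, then $k<\#N(S)\le4k$, so the table is closed. By (6) and (8), $|\dot u_i|=O(C/\epsilon)$. We can therefore fix $J$ so that the input of $W$ differs from $\ell^{-1}\int_{t-\ell}^tZ_{S_0}$ by at most $\mu$.

To define the clocks, temporarily delete the links $Y^*\to P$, the links $Z_{N(S)}\to Z_S$, and the loops at $G$. The remaining graph is acyclic. Let $o_i$ be $\epsilon/C$ times the length of the longest path ending at $i$ in this graph.

The true delays (5) of the retained links are then nonnegative. The offsets are at most $(3k+4)n\epsilon/C$, independently of $\tau$. Hence the deleted links also have positive true delays for large $\tau$, and we have a network of the form (1).

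Set $t_\nu=\nu\tau$ for $-4\le\nu\le0$. We stimulate:

- the gate $P$ of population $0$ on $[0,4h]$;
- for $-4\le\nu\le-1$, each gate $Z_S$ with $\#S>k$ in population $\nu\bmod2$, on the intervals $t_\nu+[rh,(r+3)h]$, $r\in S$.

### B. Delay-induced antiphase oscillations

We construct times $t_{\nu+1}=t_\nu+\tau+\delta_\nu$, with $0<\delta_\nu<\ell$, such that for every $\nu\ge0$ the output $P$ of population $\nu\bmod2$ is

$$
\begin{aligned}
&\text{off on }[t_{\nu-2}+L'h,\ t_\nu-\sigma],\\
&\text{on on }[t_\nu+\sigma,\ t_\nu+3h],\\
&\text{off on }[t_\nu+Lh,\ t_\nu+L'h].
\end{aligned} \tag{12}
$$

For $\nu=0,1$ the first interval extends to $-\infty$.

By (4), R1 and R2, a gate $Z_S$ with $\#S=k$ obeys a further rule, again with a loss of $\gamma$ at each end.

- **R5.** It is off if all $P(t-rh)$, $r\in S$, are off. It is on if $Z_{N(S)}(t-2\tau)$ is on and at least one of these signals is on.

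We first check (12) for $\nu=0$. If $P$ is off up to time $t$, then R5 and R3 show that the input of $P^*$ is off up to $t+\tau-3\gamma$. Iterate this from the remote past. The output $P$ of population $0$ is then off up to $-\gamma$, and its input is off beyond time $\tau$. Rules R4 and R3 give (12).

Now assume (12) up to index $\nu$, and work in population $\nu\bmod2$.

**Step 1. The stored patterns are renewed.** Cut the time axis at the points $t_{\nu'}+(r+1)h$, where $0\le r<M$ and $\nu'\ge-4$ has the parity of $\nu$. The interval starting at such a point is a *slot* of type $r$ in cycle $\nu'$. Slots have length between $h$ and $3h/2$.

We claim that $Z_S$ is on within distance $(4k-\#S)\gamma$ of every slot that has its type in $S$ and ends by $t_\nu+h$. In negative cycles we claim this only for $\#S>k$, where it follows from R4.

For the other cycles we use induction over the slots. A shift by $-2\tau$ takes each cut point to at most $h/2$ after the cut point $M$ places earlier. It therefore takes slots $q-1,q,q+1$ into slots $q-M-1,\dots,q-M+2$.

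Suppose slot $q$ has type $r\in S$ and $\#S=k$. Those four earlier slots have types in $N(S)$, so

$$
Z_{N(S)}(t-2\tau)\ \text{ is on throughout slots } q-1,\ q,\ q+1. \tag{13}
$$

By (12), $P(t-rh)$ is on within $h/2$ of slot $q$. Rule R5 proves the claim for $\#S=k$.

For larger $S$ we use induction on its size. All the inputs $Z_{S\setminus\{r'\}}$ with $r'\ne r$ are on near the slot. The gate's input is therefore at least $(1-1/k)p-A\mu\ge\theta+A\mu$. Rule R1 proves the claim.

The derivation of (13) uses only slots from earlier cycles, so it also applies to the first $k$ slots of cycle $\nu$. Thus $Z_{N(S_0)}(t-2\tau)$ is on throughout $[t_\nu,t_\nu+(k+2)h]$. By R5 and (12), the signal $Z=Z_{S_0}$ is

$$
\text{off on }[t_{\nu-2}+(L+k)h,\ t_\nu-2\sigma],\qquad \text{on on }[t_\nu+2\sigma,\ t_\nu+(k+1)h]. \tag{14}
$$

For $\nu=0,1$ the first interval again extends to $-\infty$.

**Step 2. The rising edge is restored.** Write $s=t-t_\nu$ for the gates of this population, and $s=t-t_\nu-\tau$ for the receiving gate $P^*$. Define $\delta_\nu$ by

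$$
p(\delta_\nu-2\sigma)+\int_{-2\sigma}^{2\sigma}Z\,ds=\theta\ell .
$$

Then $\delta_\nu=\theta\ell/p+O(\sigma)$ lies in $(3\sigma,\ell-3\sigma)$. If the integral extends past $t^\dagger$, set $\delta_\nu=\theta\ell/p$; the assertions about the input of $W$ for $s\ge2\sigma$ are then void.

By (14), the input of $W$ equals

$$
\theta+\frac p\ell(s-\delta_\nu)+O(\mu)\qquad\text{for }2\sigma\le s\le\ell-2\sigma .
$$

It is $O(h^{1/2})$ from $t=t_{\nu-2}+(L+k)h+\ell$ until $s=2\sigma$. It is $p-O(h^{1/2})$ for $\ell-2\sigma\le s\le(k+1)h$.

Since $\sigma/\ell\gg\mu$, rules R1 and R2 apply. The output $W$ stays off until $s=\delta_\nu-\sigma/2-\gamma$, and

$$
W\text{ is on for }\ \delta_\nu+\sigma/2+\gamma\le s\le(k+1)h-\gamma . \tag{15}
$$

Apply R3 to $Y$ and $P^*$. Since $t_{\nu-2}+\tau\le t_{\nu-1}$ and $\ell+3\gamma\le h$, this gives the first line of (12) for $\nu+1$.

By (14) and R3, moreover, *all* neurons of $W$, $Y$ and $P^*$ are off and unstimulated for $-\tau\le s\le-3\sigma$.

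**Step 3. The inhibitors have recovered.** Take $\tau$ so large that $e^{-\kappa\tau/2}/\kappa\le h^3$. A neuron that is off and unstimulated has $|F|\le4A\mu|u|$. All neurons of the three gates therefore satisfy

$$
\|F\|_{2,s}\le4A\mu^{3/2}+72h^{3/2}\qquad(-7\sigma\le s\le-3\sigma).
$$

The same bound holds for $G^*$ at all times.

Start the walk of Lemma 2 in $P^*$, in $Y$, or in the second half of $W$. With probability at least $1-2h^2$, it ends at $G^*$, or in one of the three gates with $s$ changed by at most $\gamma$. The exceptional event contributes $O(h^2)$ to (11). For these starting neurons, (11) and then (10) give

$$
\|u\|_{2,s}=O(h^{3/2}),\qquad \|F\|_{1,s}=O(h^3)\qquad(-6\sigma\le s\le-4\sigma).
$$

Apply Lemma 2 again, starting in $Y$ or $P^*$ at $s=-5\sigma$. A walk of at most $n/2$ links ends among the neurons just estimated or at $G^*$. Hence $v=O(h^2)$ at that time.

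By (8), $-2A\mu\le\dot v\le4$. All neurons of $Y$ and $P^*$ thus satisfy

$$
v\ge-\sigma\quad(0\le s\le(L'+1)h),\qquad v\le17h\quad(0\le s\le4h). \tag{16}
$$

**Step 4. The other population fires.** Use Lemma 1(a) with (15), (16) and $d=17h$ in (3). It gives $Y\ge p-17Ah$ for $\delta_\nu+\sigma/2+2\gamma\le s\le4h-\gamma$. On this interval the input of $P^*$ is at least

$$
\alpha'(p-17Ah)-h^2\ge\theta+17Ah .
$$

A second application gives $P^*\ge p-17Ah\ge p-A\mu$ for $\delta_\nu+\sigma\le s\le\delta_\nu+3h$. This is the second line of (12) for $\nu+1$.

**Step 5. The inhibitor ends the spike.** By (15) and R3, all neurons of $Y$ are on for $h\le s\le kh$. There $\dot v\ge2$. Since $k\ge L$, and $\dot v\ge-2A\mu$ afterwards, they satisfy

$$
v\ge(2L-5)h\qquad\text{for }(L-1)h\le s\le(L'+1)h .
$$

Put $\Delta=37Aph/\theta$. By (4), $g\le A\Delta\le(2L-6)h$ on $[p-\Delta,4]$. Lemma 1(b) gives $Y\le p-\Delta$ on the above time interval, shortened by $\gamma$ at both ends. The input of $P^*$ is then at most

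$$
\alpha'(p-\Delta)+h^2\le\theta-Ah .
$$

Apply Lemma 1(b) with (16) and $d=h$. It shows that $P^*$ is off for $(L-1)h+2\gamma\le s\le(L'+1)h-2\gamma$. This is the third line of (12) for $\nu+1$, and the induction is complete.

### C. Persistence and bistability

It remains to show that $t^\dagger=\infty$. Call a neuron *active* when it is stimulated or not off.

By (12), R5 and R3, the output $Z_S$ is active only in the intervals

$$
t_\nu+rh+[-h,(L+1)h],\qquad r\in S,
$$

where $\nu\ge-4$ has the parity of its population. The same holds for all neurons of the gate if $\#S>k$.

If $\#S=k$, rule R3 confines the internal activity to within $\gamma$ of the activity of the inputs. These contribute at most $4k+k$ sequences of intervals. The gates $W$ and $Y$ are active only in $t_\nu+[-h,(L'+1)h]$, and $P^*$ only in these intervals shifted by $\tau$.

Thus each neuron is active on at most $5k$ sequences of intervals, each with interval length at most $(L'+3)h$ and spacing at least $2\tau$. For $\kappa\tau\ge1$, the weight $e^{-\kappa t'}$ gives this set a measure of at most $Kh$, where $K=10k(L'+3)$.

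For small $h$, (10) and (11) now give, for every neuron,

$$
\|u_i\|_{2,t}\le B\big(72\sqrt{Kh}+4A\mu^{3/2}\big)+h^2\le73B\sqrt{Kh}.
$$

Using (10) and (11) again,

$$
|v_i|\le B\big(4\cdot73^2B^2+8\big)Kh+h^2 .
$$

So $|v_i|$ and $\|u_i\|_{2,t}^2$ are at most $D_0h$, where $D_0$ depends only on $a$ and not on $D$. Fix $D=\max(17,2D_0)$. Both quantities then stay at or below $\mu/2$ up to $t^\dagger$, which forces $t^\dagger=\infty$.

Therefore (12) holds for all $\nu$, and for every forcing bounded by $\zeta$. The two outputs $P$ have equal clock offsets. For $Lh\le\eta$ and $A\mu\le\eta$, they fire as the theorem states.

Finally, we show that the set of firing initial data has nonempty interior. Let $X$ be the solution with $\xi=\tilde\xi=0$, and let $t^\sharp$ be a real time after the last stimulus. Let $\tilde X$ solve (1) from a history close to that of $X$ at $t^\sharp$. Choose a smooth function $\chi$ equal to $0$ before $t^\sharp$ and to $1$ after $t^\sharp+1$.

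The function $X+\chi(\tilde X-X)$ solves the stimulated system with forcing terms supported in a fixed bounded time interval. By continuous dependence [17], these terms are smaller than $\zeta$ if the two histories are close enough. Hence this function satisfies (12), and it equals $\tilde X$ after $t^\sharp+1$. The argument is unchanged if $\tilde X$ is subject to sufficiently small persistent forcing. This proves (ii). ∎

## V. Conclusion

Delayed diffusive coupling can sustain firing in finite networks of excitable FitzHugh–Nagumo neurons exactly when $1<a<2$. For $a\ge2$, amplitude death is global for all gains and delays, including in the deterministic two-neuron systems of [1]. Below this value, the coexistence of rest and antiphase firing reported in [1] holds rigorously for suitable pairs of populations, at every $\epsilon$. This includes the range $\sqrt3<a<2$ beyond the equal-area point.

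The populations are large, directed and designed for the purpose. We have proved robust firing with interspike intervals between $2\tau$ and $2(\tau+\eta)$, but not convergence to a single limit cycle. For two individual neurons the threshold is at most $2$, and we have not determined its exact value.
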